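\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ex}{\mathrm e}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Non-Gaussian Linear Processes Determine Their Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gaussian time series can be written as a moving average of iid noise in many ways, whereas a non-Gaussian one is expected to have essentially one such representation. This is known for noise with finite variance when the spectral density is positive almost everywhere, and for noise attracted to a stable law. We prove it without these assumptions: whenever a moving average of real-valued non-Gaussian noise converges, its law determines the filter up to scale and delay. The same holds for any finite number of independent sources, observed in any dimension and in additive Gaussian noise. For vector noise with dependent components and no Gaussian projection, we show that two representations of full rank differ only by a change of coordinates and by delays of independent blocks. No moments are required. The proofs use a bound resembling the inequality that makes the distance covariance finite under an infinite measure. As an application we determine which filters can produce a time reversible process. An example shows that the law of the noise, unlike the filter, is not identified without a rank condition.
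\end{abstract}

\keywords{Linear process, identifiability, blind deconvolution, characteristic function, distance covariance, heavy tails, time reversibility}
\subjclass{Primary 62M10; Secondary 60E10, 60G10, 62E10}
\maketitle

\section{Introduction}

Much of time series analysis rests on the linear process
\begin{equation}\label{eq:lin}
X_t=\sum_{j\in\Z}\Psi_jZ_{t-j},\qquad t\in\Z,
\end{equation}
where $(Z_t)$ is iid noise with values in $\R^r$ and the filter $(\Psi_j)$ consists of $q\times r$ matrices. Before such a model is estimated or interpreted, one needs to know what the law of $(X_t)$ says about the filter. In the scalar case the autocovariances fix the modulus of the transfer function $\widehat\Psi(\lambda)=\sum_j\Psi_j\ex^{-ij\lambda}$ and leave its phase free. For Gaussian noise nothing more can be learned. Blind deconvolution, noncausal autoregressions and structural models with non-fundamental shocks all rely on the principle that non-Gaussian noise removes this ambiguity, apart from a change of scale and a delay. We ask whether the principle holds for every filter and every noise for which \eqref{eq:lin} converges.

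The question goes back to Weiss (1975), who studied time reversibility of ARMA processes. Lii and Rosenblatt (1982), Findley (1986) and Hallin, Lef\`evre and Puri (1988) identified the filter under conditions on higher moments, and Breidt and Davis (1992) treated fractionally integrated ARMA processes. Cheng (1992) proved uniqueness when the variance is finite and $\widehat\Psi\ne0$ a.e.; see also Rosenblatt (2000). Gouri\'eroux and Zako\"{\i}an (2015) proved it for noise in the domain of attraction of a non-Gaussian stable law. For vector processes, Chan, Ho and Tong (2006) and Gouri\'eroux, Monfort and Renne (2020) work with square systems, finite variance and further conditions on the components of the noise. For infinitely divisible noise one can argue through the L\'evy measure; cf.\ Boniece and Didier (2021). As far as we know, the question has remained open for general noise with infinite variance, for transfer functions that vanish on a set of positive measure, and for general filters with more sources than observed series.

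The static version of the problem, with finitely many random variables, is well understood; see Kagan, Linnik and Rao (1973, Chapter 10), Eriksson and Koivunen (2004) and Forr\'e (2026). There one takes logarithms of characteristic functions and removes the sources one at a time by finite differences, as in the proof of the Darmois--Skitovich theorem. This procedure does not terminate for \eqref{eq:lin}, since every $Z_t$ is a separate source. Versions of the Darmois--Skitovich theorem for infinite sums are available under bounds on the ratios of the coefficients; see Ibragimov (2013) and the account in Feldman (2026). They concern the independence of two linear forms, and to reduce our problem to that situation one would first have to invert the filter.

One of our estimates has a counterpart in the treatment of the distance covariance of a time series by Davis, Matsui, Mikosch and Wan (2016). The distance covariance of Sz\'ekely, Rizzo and Bakirov (2007) integrates the squared defect $|\varphi_{X,Y}-\varphi_X\varphi_Y|^2$ against an infinite measure. Davis et al.\ obtain convergence for general measures from the inequality
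\begin{equation}\label{eq:dcov}
|\varphi_{X,Y}(s,t)-\varphi_X(s)\varphi_Y(t)|^2\le(1-|\varphi_X(s)|^2)\,(1-|\varphi_Y(t)|^2),
\end{equation}
together with a bound on each factor by a truncated second moment of a symmetrized variable. Our estimate resembles a translated form of \eqref{eq:dcov}, and we sum it over the lags. The truncated moments that appear are summable exactly when \eqref{eq:lin} converges. This is the reason why no further assumption is needed.

In this paper we answer the question for any finite number of independent real-valued sources (Theorem~\ref{thm:sources}). We then describe all representations of full rank when the noise is a vector with dependent components and no Gaussian projection (Theorem~\ref{thm:vector}). Both proofs first show that certain differences of log-characteristic functions are smooth. Gaining smoothness by averaging a functional equation is a classical device of Linnik; see Kagan et al.\ (1973). The new step is to average in infinitely many directions at once, each at its own scale. A contraction argument then shows that derivatives of high order vanish.

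Section~\ref{sec:cf} gives the condition for existence and derives the functional equation. The two main results are stated in Section~\ref{sec:main}. Section~\ref{sec:rev} applies them to time reversibility, and Section~\ref{sec:ex} contains examples. Their proofs occupy Appendices~\ref{app:A} and~\ref{app:B}.

\section{Characteristic functions of linear processes}\label{sec:cf}

\subsection{Conditions for existence}
Constants count as Gaussian variables, a star denotes an independent copy, and $C$ is a positive constant that may vary. We always assume that the filter is not zero and that the generic noise variable $Z$ is not concentrated on an affine hyperplane. By the three-series theorem, the condition
\begin{equation}\label{eq:conv}
\sum_{j\in\Z}\E\big[1\wedge|\Psi_j(Z-Z^*)|^2\big]<\infty
\end{equation}
is necessary and sufficient for $\sum_j(\Psi_jZ_{t-j}-c_j)$ to converge a.s.\ for some constants $c_j$. In particular, it holds whenever \eqref{eq:lin} converges as it stands. By a \emph{linear process} we mean such a series, and we omit the constants from the notation. Since $\E[1\wedge(z^T(Z-Z^*))^2]\ge c\,(1\wedge|z|^2)$ for some $c>0$ and all $z\in\R^r$, condition \eqref{eq:conv} implies $\sum_j|\Psi_j|^2<\infty$.

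Let $H=\ell^2(\Z;\R^q)$, let $H_0$ be the subspace of finitely supported sequences, and put $(\tau_jv)_t=v_{t-j}$. We regard the filter as the linear map $z\mapsto(\Psi_tz)_t$ from $\R^r$ to $H$. Then $\xi=\Psi Z$ is a random element of the finite-dimensional space $V=\Psi\R^r$, and $X=\sum_j\tau_j\xi_j$ with $\xi_j=\Psi Z_j$. The characteristic function $\varphi(\theta)=\E\ex^{i\la\theta,\xi\ra}$ depends only on the orthogonal projection $P_V\theta$. For $\theta\in H_0$,
\begin{equation}\label{eq:prod}
\E\ex^{i\la\theta,X\ra}=\lim_{N\to\infty}\ex^{-i\alpha_N(\theta)}\prod_{|j|\le N}\varphi(\tau_{-j}\theta),
\end{equation}
where the real linear forms $\alpha_N$ come from the centering. Moreover, \eqref{eq:conv} gives, for $a\in H_0$,
\begin{equation}\label{eq:sum}
\sum_j\sup_{|s|\le1}\big(1-|\varphi(s\tau_{-j}a)|^2\big)\le2\sum_j\E\big[1\wedge\la\tau_{-j}a,\xi-\xi^*\ra^2\big]<\infty .
\end{equation}

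We write $\Delta_ag(\theta)=g(\theta+a)-g(\theta)$ and $B=\{\theta\in H:\|\theta\|<\delta\}$. Logarithms of characteristic functions are continuous and vanish at the origin. The next lemma resembles a translated form of \eqref{eq:dcov}.

\begin{lemma}\label{lem:dcov}
Let $\xi$ take values in a finite-dimensional subspace $V$ of $H$, and assume that its characteristic function $\varphi$ has no zero in the closure of $B$. Then there are $C,\varepsilon>0$ such that $g=\log\varphi$ satisfies
\[
|\Delta_a^2g(\theta)|\le C\,(1-|\varphi(a)|^2)
\]
whenever $\theta,\theta+2a\in B$ and $\|P_Va\|\le\varepsilon$.
\end{lemma}

\begin{proof}
We have
\[
\varphi(\theta+2a)\varphi(\theta)-\varphi(\theta+a)^2=\tfrac12\E\Big[\ex^{i\la\theta,\xi+\xi^*\ra}\big(\ex^{i\la a,\xi\ra}-\ex^{i\la a,\xi^*\ra}\big)^2\Big],
\]
and the modulus of the right-hand side is at most $1-|\varphi(a)|^2$. Since $|\varphi|$ is bounded below on $B$, the number $w=\Delta_a^2g(\theta)$ satisfies $|\ex^w-1|\le C(1-|\varphi(a)|^2)$. By uniform continuity, $|w|\le1$ if $\varepsilon$ is small, and then $|w|\le4|\ex^w-1|$.
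\end{proof}

\begin{remark}
For $\theta=0$ the left-hand side of the identity in the proof is the defect in \eqref{eq:dcov} with $X=Y=\la a,\xi\ra$ and $s=t=1$. What matters below is that the bound is uniform in $\theta$.
\end{remark}

\subsection{A functional equation}
A \emph{system} on $B$ is a finite list of pairs $(V_k,g_k)$, where $V_k\ne\{0\}$ is a finite-dimensional subspace of $H$ and $g_k:B\to\mathbb C$ is bounded and continuous with $g_k=g_k\circ P_{V_k}$. For an index $\nu=(k,j)$, $j\in\Z$, we put
\[
V_\nu=\tau_jV_k,\qquad P_\nu=P_{V_\nu},\qquad g_\nu=g_k\circ\tau_{-j},
\]
and we let $\omega_\nu(a)$ be the supremum of $|\Delta_a^2g_\nu(\theta)|$ over $\theta,\theta+2a\in B$, with $\sup\emptyset=0$. We call the system \emph{balanced} if
\begin{align}
&\sum_\nu\omega_\nu(a)<\infty&&\text{for all }a\in H_0,\label{eq:A}\\
&\sum_\nu\Delta_a^3g_\nu(\theta)=0&&\text{for all }\theta,a\in H_0\text{ with }\theta,\theta+3a\in B.\label{eq:B}
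\end{align}
By \eqref{eq:A} the series in \eqref{eq:B} converges absolutely. We say that $g_k$ is \emph{smooth} if it is $C^\infty$ on $V_k\cap B$.

\begin{lemma}\label{lem:eq}
Let each of $X$ and $X'$ be a sum of finitely many independent linear processes and an independent Gaussian process. Denote the spaces and characteristic functions of the linear summands by $V_k,\varphi_k$ and $V'_l,\varphi_l'$, and assume that none of these functions vanishes in the closure of $B$. If $X\eqd X'$, then the pairs $(V_k,\log\varphi_k)$ and $(V_l',-\log\varphi_l')$ form a balanced system.
\end{lemma}

\begin{proof}
For $a\in H_0$ we have $P_\nu a\to0$ as $|j|\to\infty$. Hence Lemma~\ref{lem:dcov} applies to all but finitely many indices, and \eqref{eq:A} follows from \eqref{eq:sum}.

Let $\Phi$ be the common characteristic function of $X$ and $X'$ on $H_0$. By \eqref{eq:prod} and \eqref{eq:sum} it has no zero in $B\cap H_0$. We compute
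\[
\frac{\Phi(\theta+3a)\,\Phi(\theta+a)^3}{\Phi(\theta+2a)^3\,\Phi(\theta)}
\]
from either representation. The centering terms and the Gaussian factors cancel, because third differences annihilate quadratic polynomials. It follows that the sum in \eqref{eq:B} lies in $2\pi i\Z$. Now replace $a$ by $sa$, $0\le s\le1$. The sum is continuous in $s$ by Lemma~\ref{lem:dcov}, \eqref{eq:sum} and dominated convergence, and it vanishes at $s=0$.
\end{proof}

We use two classical theorems; see Lukacs (1970). By Cram\'er's theorem, independent summands of a Gaussian variable are Gaussian. By Marcinkiewicz's theorem, a characteristic function of the form $\ex^p$ with a polynomial $p$ is Gaussian. We need the latter in a local form.

\begin{lemma}\label{lem:marc}
Let $Y$ be a real random variable. If $\log\varphi_Y$ is $C^\infty$ near $0$ and only finitely many of its derivatives at $0$ are non-zero, then $Y$ is Gaussian.
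\end{lemma}

\begin{proof}
All moments of $Y$ are finite, and the Taylor series of $\varphi_Y$ at $0$ is that of $\ex^p$ for a polynomial $p$. This series has infinite radius of convergence, so $\E\cosh(sY)<\infty$ for all $s$. Thus $\varphi_Y$ is entire and equals $\ex^p$.
\end{proof}

\section{Uniqueness of the representation}\label{sec:main}

\subsection{Independent real-valued sources}
Two non-zero filters $\psi,\psi'\in H$ are \emph{equivalent} if $\psi'=c\,\tau_m\psi$ for some $c\ne0$ and $m\in\Z$. We consider the $\R^q$-valued process
\begin{equation}\label{eq:model}
X_t=G_t+\sum_{k=1}^r\sum_{j\in\Z}\psi_{k,j}Z_{k,t-j},\qquad r\ge0 .
\end{equation}
Here $(Z_{1,t}),\dots,(Z_{r,t})$ are independent iid sequences of real non-Gaussian variables, each pair $(\psi_k,Z_k)$ satisfies \eqref{eq:conv}, and $G$ is a Gaussian process independent of these sequences. We assume that $\psi_1,\dots,\psi_r$ are pairwise inequivalent. This is only a normalization. Two sources with equivalent filters can be merged into one, which is non-Gaussian by Cram\'er's theorem.

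\begin{theorem}\label{thm:sources}
Let $X$ be given by \eqref{eq:model}, and let $X'$ be a process of the same form with $r'$ sources $(\psi_k',Z_k')$. If $X\eqd X'$, then $r=r'$ and, after a permutation of the sources, the following hold for $k=1,\dots,r$.
\begin{enumerate}
\item There are $c_k\ne0$ and $m_k\in\Z$ such that $\psi'_{k,j}=c_k\,\psi_{k,j-m_k}$ for all $j$.
\item There is a polynomial $p_k$ such that $\varphi_{c_kZ_k'}(s)=\varphi_{Z_k}(s)\,\ex^{p_k(s)}$ in a neighborhood of $0$. This relation holds on $\R$ if none of the $2r$ characteristic functions has a real zero.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:A} contains the proof.

\begin{remark}
For $q=r=1$ and $G=0$, part (1) says that the filter of a non-Gaussian linear process is unique up to scale and delay. The noise may have no logarithmic moment, the filter may fail to be absolutely summable, and the transfer function may vanish on an interval. There is also no relation between $q$ and $r$. A single observed series determines the number of its non-Gaussian sources and the filter of each.
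\end{remark}

\begin{remark}
The proof applies without change to random fields indexed by $\Z^d$. The polynomial in part (2) can have degree greater than $2$; see Example~\ref{ex:band}.
\end{remark}

\subsection{Vector noise with dependent components}
We return to \eqref{eq:lin} and make no assumption of independence on the components of $Z$. The filter has \emph{full rank} if $\widehat\Psi(\lambda)$ has rank $r$ for a.e.\ $\lambda$. The noise has \emph{no Gaussian projection} if $z^TZ$ is non-Gaussian for every $z\ne0$.

If $Z$ splits into independent blocks, then each block may be delayed separately without changing the law of $X$. The next theorem shows that, up to coordinates, this is the only freedom.

\begin{theorem}\label{thm:vector}
Let $X$ and $X'$ be $\R^q$-valued linear processes with filters $\Psi,\Psi'$ of full rank and with noise $Z\in\R^r$, $Z'\in\R^{r'}$ having no Gaussian projection. If $X\eqd X'$, then $r=r'$, and there exist
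\begin{itemize}
\item distinct integers $m_1,\dots,m_p$ and a vector $b\in\R^r$,
\item invertible matrices $(A_1,\dots,A_p)$ and $(A_1',\dots,A_p')$, split into blocks of columns of matching sizes,
\item independent random vectors $Y_1,\dots,Y_p$,
\end{itemize}
such that, for all $j$ and $l$,
\begin{equation}\label{eq:blocks}
Z\eqd\sum_{l=1}^pA_lY_l,\qquad Z'\eqd b+\sum_{l=1}^pA_l'Y_l,\qquad \Psi_j'A_l'=\Psi_{j+m_l}A_l .
\end{equation}
Conversely, \eqref{eq:blocks} implies that $X$ and $X'$ have the same law up to an additive constant.
\end{theorem}

The proof is carried out in Appendix~\ref{app:B}.

\begin{remark}\label{rem:law}
If no invertible linear image of $Z$ splits into independent blocks, then $p=1$, and the filter is unique up to one delay and one invertible matrix. If $\Psi'=\Psi$, full rank forces $p=1$, $m_1=0$ and $A_1'=A_1$, so that $Z'\eqd Z+b$. In particular, let $X$ and $X'$ in Theorem~\ref{thm:sources} have no Gaussian part, and let $(\psi_1,\dots,\psi_r)$ have full rank. Then $c_kZ_k'$ and $Z_k$ have the same law up to a shift.
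\end{remark}

\begin{remark}
The assumption on Gaussian projections cannot simply be dropped. An independent Gaussian component of $Z$ may be passed through an all-pass filter. We do not claim that the assumption is necessary when a Gaussian projection depends on the remaining components.
\end{remark}

\section{Time reversibility}\label{sec:rev}

A stationary process is time reversible if $(X_t)\eqd(X_{-t})$. For linear processes this property was characterized by Weiss (1975), Breidt and Davis (1992) and Cheng (1999), under the conditions of the corresponding uniqueness theorems. Bauer, Sch\"olkopf and Peters (2016) use the failure of reversibility to infer the direction of time from data. We call a filter \emph{causal} if it vanishes at negative lags.

\begin{corollary}\label{cor:rev}
Let $X$ be a real-valued linear process with filter $\psi$ and real non-Gaussian noise $Z$.
\begin{enumerate}
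\item If $X$ is time reversible, then there are $m\in\Z$ and $\epsilon\in\{-1,1\}$ such that $\psi_{m-j}=\epsilon\psi_j$ for all $j$.
\item If this relation holds with $\epsilon=1$, then $X$ is time reversible. If it holds with $\epsilon=-1$ and $\widehat\psi\ne0$ a.e., then $X$ is time reversible if and only if $Z$ is symmetric about some point.
\item If $\psi$ is causal and has infinitely many non-zero terms, then $(X_{-t})$ has no causal representation with real-valued iid noise.
\end{enumerate}
\end{corollary}

\begin{proof}
The process $(X_{-t})$ is linear with filter $(\psi_{-j})$ and noise $Z$. By Theorem~\ref{thm:sources}, any other representation of it has an equivalent filter. This gives (3). It also gives (1), since a comparison of norms shows that the scale factor is $\pm1$.

Under the relation in (1), $(X_{-t})$ has a representation with filter $\psi$ and noise $\epsilon Z$. If $\epsilon Z$ and $Z$ agree in law up to a shift, then $(X_{-t})$ and $(X_t)$ agree in law up to an additive constant. This constant is zero because the marginal laws coincide. The necessity of symmetry in (2) follows from Remark~\ref{rem:law}.
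\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The law of the noise}
The filter is identified without a rank condition, but the noise is not.

\begin{example}\label{ex:band}
The function $\varphi(s)=(1-|s|)_+^2$ is the characteristic function of a symmetric variable $Z$ with density $2(x-\sin x)/(\pi x^3)$. This density is at least $c/(1+x^2)$ for some $c>0$. For $0<\kappa\le1$ put $\rho(s)=\varphi(s)(\ex^{i\kappa s^3}-1)$. Then $\rho'$ is absolutely continuous and $\int(|\rho|+|\rho''|)\le C\kappa$. Hence the inverse Fourier transform of $\rho$ is real and bounded in modulus by $C\kappa/(1+x^2)$. For small $\kappa$, therefore, $\varphi(s)\ex^{i\kappa s^3}$ is the characteristic function of a variable $Z'$. This variable is not symmetric about any point.

Let $\psi\ne0$ be a real antisymmetric filter such that $\widehat\psi$ is smooth and supported in $\{\lambda:||\lambda|-\pi/2|<\pi/8\}$. Then $\psi$ decays faster than any power, and \eqref{eq:lin} converges absolutely for both noise laws. No three frequencies from the support add up to a multiple of $2\pi$. Consequently $\sum_j\la\tau_{-j}\theta,\psi\ra^3=0$ for all $\theta\in H_0$, and $Z$ and $Z'$ produce the same process in law. This process is time reversible, so the condition $\widehat\psi\ne0$ a.e.\ cannot be removed from Corollary~\ref{cor:rev}(2) either.
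\end{example}

\subsection{Aggregation and subsampling}
By Theorem~\ref{thm:sources}, the sum of two independent non-Gaussian linear processes with inequivalent filters is never a linear process with a single real-valued noise. Subsampling leads to the same situation. The process $(X_{2t})$ has two sources, with filters $(\psi_{2j})$ and $(\psi_{2j+1})$. For non-Gaussian noise it has a representation with one source if and only if these filters are equivalent or one of them is zero. The AR(1) process is an instance of the first case.

\subsection{Lagged pairs}
The auto-distance correlation function depends only on the laws of the pairs $(X_0,X_h)$. These laws do not determine the filter. For instance, let
\[
X_t=Z_t+Z_{t-1}+Z_{t-3},\qquad X_t'=Z_t+Z_{t-2}+Z_{t-3}.
\]
At every lag $h$, the two coordinates of $(X_0,X_h)$ share as many noise variables as those of $(X_0',X_h')$, so the pairs have the same law. The filters are inequivalent, however. For non-Gaussian noise the two processes therefore differ in law, and a distance between characteristic functions has to involve longer windows to separate them.

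\appendix

\section{Proof of Theorem~\ref{thm:sources}}\label{app:A}

We first record three facts about finite-dimensional subspaces $V,K,U$ of $H$.
\begin{enumerate}
\item[(F1)] For $a\in H_0$ we have $\sum_j\|P_{\tau_jK}a\|^2<\infty$. Also $\|P_{\tau_jK}P_V\|\to0$ as $|j|\to\infty$. Hence only finitely many $\tau_jK$ meet $V$ non-trivially, and the supremum of $\|P_{\tau_jK}P_V\|$ over the remaining $j$ is less than $1$.
\item[(F2)] If $V\subset U$ and $\eta>0$, there is a linear map $E:V\to H_0$ with $P_UEx=x$ and $\|Ex-x\|\le\eta\|x\|$.
\item[(F3)] If $c\in V$ is orthogonal to $V\cap K$, there is $b\in H_0$, depending linearly on $c$, with $P_Vb=c$ and $P_Kb=0$.
\end{enumerate}
For (F1), expand in orthonormal bases. For (F2), note that $P_U$ maps the dense space $H_0$ onto $U$, and use a right inverse to correct a truncation of $x$. For (F3), represent by an element of $H_0$ the linear form on $V+K$ that equals $\la c,\cdot\ra$ on $V$ and $0$ on $K$.

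The main step is the following smoothing lemma. Derivatives are taken in the sense of distributions, and $\partial_bg_o$ means $\partial_{P_ob}g_o$.

\begin{lemma}\label{lem:smooth}
Consider a balanced system, an index $o$, and vectors $b_1,\dots,b_N\in H_0$, $N\ge0$. Assume that for each $\nu\ne o$ with $V_\nu\cap V_o\ne\{0\}$, either $g_\nu$ is smooth or $P_\nu b_n=0$ for some $n$. Then $\partial_{b_1}\cdots\partial_{b_N}g_o$ is $C^\infty$ on $V_o\cap B$.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices $\nu$ with $V_\nu\cap V_o=\{0\}$. By (F1), it contains all but finitely many indices.

\emph{Step 1: directions that are invisible to $g_o$.} We claim that for each $b\in H_0$ there are vectors $w_\nu=w_\nu(b)\in H_0$, $\nu\in I$, with
\begin{equation}\label{eq:w}
P_ow_\nu=0,\qquad P_\nu w_\nu=P_\nu b,\qquad \sup\Big\|\sum_{\nu\in F}u_\nu w_\nu\Big\|<\infty ,
\end{equation}
where the supremum is over finite $F\subset I$ and numbers $|u_\nu|\le1$. By (F3) the first two relations can be met for each $\nu\in I$, so we may disregard finitely many indices.

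Choose linear maps $E_k:V_k\to H_0$ with $P_{V_k}E_k=\mathrm{id}$, and put $E_\nu=\tau_jE_k\tau_{-j}$ for $\nu=(k,j)$. By (F1), $\sum_\nu\|P_oE_\nu\|^2<\infty$. Thus the map $P_\nu E_oP_oE_\nu$ on $V_\nu$ has norm at most $1/2$ for all but finitely many $\nu$. For these $\nu$ set
\[
y_\nu=(\mathrm{id}-P_\nu E_oP_oE_\nu)^{-1}P_\nu b,\qquad w_\nu=E_\nu y_\nu-E_oP_oE_\nu y_\nu .
\]
The first two relations in \eqref{eq:w} hold, and $\sum\|y_\nu\|^2\le4\sum\|P_\nu b\|^2<\infty$. Each time point lies in the support of a bounded number of the vectors $E_\nu y_\nu$. Therefore
\[
\Big\|\sum_{\nu\in F}u_\nu w_\nu\Big\|\le C\Big(\sum\|y_\nu\|^2\Big)^{1/2}+C\sum\|P_oE_\nu\|\,\|y_\nu\|<\infty ,
\]
which proves the claim.

\emph{Step 2: a bound on differences.} Suppose in addition that $N\ge3$ and $b_1=b_2=b_3$, and write $D_h=\Delta_{hb_1}\cdots\Delta_{hb_N}$. Fix $\delta'<\delta$. Let $U_{n,\nu}$ be independent and uniform on $[0,1]$, and for finite $F\subset I$ define
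\[
\Theta=\varepsilon\sum_{n=1}^N\sum_{\nu\in F}U_{n,\nu}\,w_\nu(b_n).
\]
By \eqref{eq:w} we can fix $\varepsilon>0$, independently of $F$, such that $\|\Theta\|$ and $\varepsilon\sum_n\|b_n\|$ are at most $(\delta-\delta')/4$. Let $\theta\in H_0$, $\|\theta\|<\delta'$ and $0<h\le\varepsilon$. All arguments below then stay in a fixed ball of radius less than $\delta$. Since $P_o\Theta=0$, equation \eqref{eq:B} gives
\begin{equation}\label{eq:avg}
D_hg_o(\theta)=-\sum_{\nu\ne o}\E\,D_hg_\nu(\theta+\Theta).
\end{equation}

Each of the finitely many terms with $\nu\notin I$ is either zero or $O(h^N)$, uniformly in $\theta$ and $F$. The terms with $\nu\in I\setminus F$ contribute at most $2^{N-2}\sum_{\nu\in I\setminus F}\omega_\nu(hb_1)$.

Now let $\nu\in F$, and condition on all $U_{n,\nu'}$ with $\nu'\ne\nu$. By \eqref{eq:w}, we may replace $w_\nu(b_n)$ by $b_n$ in the argument of $g_\nu$. For a continuous function $f$ of one variable and a uniform variable $U$,
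\[
\E[f(h+\varepsilon U)-f(\varepsilon U)]=\frac h\varepsilon\,\E[f(\varepsilon+hU)-f(hU)],
\]
since both sides equal $\varepsilon^{-1}\big(\int_\varepsilon^{\varepsilon+h}f-\int_0^hf\big)$. We apply this identity in each of the $N$ directions $b_n$. It replaces $D_h$ by $(h/\varepsilon)^ND_\varepsilon$, evaluated at another random point. Hence
\[
|\E\,D_hg_\nu(\theta+\Theta)|\le(h/\varepsilon)^N\,2^{N-2}\,\omega_\nu(\varepsilon b_1).
\]
Insert these bounds in \eqref{eq:avg} and let $F\uparrow I$ with $h$ fixed. By \eqref{eq:A} we obtain $|D_hg_o(\theta)|\le Ch^N$. By continuity this extends to all $\theta\in H$ with $\|\theta\|<\delta'$. Letting $h\downarrow0$, we see that $\partial_{b_1}\cdots\partial_{b_N}g_o$ is a locally bounded function on $V_o\cap B$.

\emph{Step 3: conclusion.} Take the original list $b_1,\dots,b_N$, and fix vectors in $H_0$ whose projections form a basis of $V_o$. If we append more than $2\dim V_o$ of these vectors to the list, allowing repetitions, then one of them occurs three times and Step~2 applies. Thus all derivatives of sufficiently high order of $\partial_{b_1}\cdots\partial_{b_N}g_o$ are locally bounded. Such a distribution is a $C^\infty$ function.
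\end{proof}

\begin{proposition}\label{prop:poly}
If a balanced system satisfies $V_\nu\cap V_{\nu'}=\{0\}$ for all $\nu\ne\nu'$, then each $g_k$ is a polynomial on $V_k\cap B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:smooth} with $N=0$, every $g_k$ is smooth. Fix $\delta'<\delta$. By (F1) and (F2), there are $\lambda<1$ and linear maps $E_k:V_k\to H_0$ such that
\[
P_{V_k}E_k=\mathrm{id},\qquad\|E_k\|\,\delta'<\delta,\qquad\|P_\nu E_k\|\le\lambda\quad\text{for }\nu\ne(k,0).
\]
For $n\ge3$, let $M_n<\infty$ be the supremum of $|\partial_b^ng_k(x)|$ over all $k$ and all $x,b\in V_k$ with $\|x\|<\delta'$ and $\|b\|=1$. For such $x,b$ and small $h>0$, equation \eqref{eq:B} gives
\[
|\Delta_{hb}^ng_k(x)|\le\sum_{\nu\ne(k,0)}|\Delta^n_{hE_kb}\,g_\nu(E_kx)|\le h^nM_n\sum_{\nu\ne(k,0)}\|P_\nu E_k\|^n .
\]
Since $\sum_\nu\|P_\nu E_k\|^2<\infty$, we obtain $M_n\le C\lambda^{n-2}M_n$ with $C$ independent of $n$. Hence $M_n=0$ for large $n$, and $g_k$ is a polynomial on the ball of radius $\delta'$. As $\delta'<\delta$ was arbitrary, the proof is complete.
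\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sources}]
If $\psi_l'=c\,\tau_m\psi_k$, we replace the source $(\psi_l',Z'_{l,t})$ by $(\psi_k,cZ'_{l,t-m})$. This does not change $X'$. We may therefore assume that any two equivalent filters among the $r+r'$ given ones are equal.

Apply Lemma~\ref{lem:eq} with a small $\delta$, and add the two functions that belong to the same filter whenever a filter occurs in both representations. The result is a balanced system of lines $\R\psi$ spanned by pairwise inequivalent filters. A non-zero element of $H$ is not proportional to any of its proper shifts. Thus the lines $V_\nu$ are all distinct, and Proposition~\ref{prop:poly} applies.

If a filter occurred in only one representation, the log-characteristic function of its noise would be a polynomial near $0$. By Lemma~\ref{lem:marc} that noise would be Gaussian, contrary to our assumption. This proves $r=r'$ and part (1). For a common filter, the proposition says that the two log-characteristic functions differ by a polynomial near $0$. If there are no real zeros, then $\delta$ may be taken arbitrarily large. This proves part (2).
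\end{proof}

\section{Proof of Theorem~\ref{thm:vector}}\label{app:B}

The converse statement follows by delaying each independent block of the noise. For the direct statement, put $V=\Psi\R^r$, $V'=\Psi'\R^{r'}$, $\xi=\Psi Z$ and $\xi'=\Psi'Z'$. Let $\varphi,\varphi'$ be the characteristic functions of $\xi,\xi'$, and let $g,g'$ be their logarithms. In this appendix a prime never denotes a derivative. By Lemma~\ref{lem:eq}, the pairs $(V,g)$ and $(V',-g')$ form a balanced system on a small ball $B$, which we shrink when necessary.

Taking Fourier transforms and using full rank, we see that the spaces $\tau_jV$, $j\in\Z$, are linearly independent, and so are the spaces $\tau_jV'$. Put
\[
W_m=V\cap\tau_mV',\qquad W_m'=\tau_{-m}W_m,\qquad M=\{m:W_m\ne\{0\}\}.
\]
The set $M$ is finite by (F1). The $W_m$ are linearly independent subspaces of $V$, and the $W'_m$ are linearly independent subspaces of $V'$. Choose complements so that
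\[
V=\bigoplus_{m\in M}W_m\oplus W_\infty,\qquad V'=\bigoplus_{m\in M}W'_m\oplus W'_\infty .
\]
Let $\pi_m$ and $\pi_m'$ be the projections for these direct sums. For $m\in M$, let $g_m$ and $g'_m$ be the log-characteristic functions of $\pi_m\xi$ and $\pi_m'\xi'$. They depend only on the orthogonal projections on $W_m$ and $W_m'$, respectively.

The first lemma shows that the non-smooth parts of $g$ and $g'$ are carried by these subspaces and cancel.

\begin{lemma}\label{lem:B1}
The functions
\[
f=g-\sum_{m\in M}g'_m\circ\tau_{-m},\qquad f'=g'-\sum_{m\in M}g_m'
\]
are smooth, and $(V,f)$, $(V',-f')$ form a balanced system.
\end{lemma}

\begin{proof}
We first show that $\tilde g=g-\sum_{m\in M}g_m$ is smooth. Let $\pi_m^*$ be the adjoint of $\pi_m$ on $V$, and call the spaces $\pi_m^*V$, $m\in M\cup\{\infty\}$, blocks. Their direct sum is $V$. Block $m$ is orthogonal to $W_n$ for $n\ne m$, and $g_m(x)=g(\pi_m^*x)$. We use a basis of $V$ whose elements lie in blocks.

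By (F3) and Lemma~\ref{lem:smooth}, a derivative $\partial_{c_1}\cdots\partial_{c_N}g$ along basis vectors is smooth if we can assign to each $m\in M$ a separate factor that is not in block $m$. Let $c,\tilde c$ lie in different blocks. In any derivative of $\partial_c\partial_{\tilde c}g$ of order at least $|M|(|M|+1)$, some block $n$ contains at least $|M|$ of the additional factors. These can be assigned to all $m\ne n$. If $n\in M$, one of $c,\tilde c$ can be assigned to $n$. Thus all derivatives of high order of $\partial_c\partial_{\tilde c}g$ are smooth, and so is $\partial_c\partial_{\tilde c}g$ itself. The same argument shows that $\partial_cg$ is smooth for $c$ in block $\infty$.

If $y$ and $z$ lie in sums of disjoint sets of blocks and are small, then
\[
g(y+z)-g(y)-g(z)=\int_0^1\!\!\int_0^1(\partial_y\partial_zg)(sy+tz)\,ds\,dt ,
\]
as one sees by mollifying $g$. The right-hand side is smooth in $(y,z)$. Likewise $g(y+z)-g(y)$ is smooth when $z$ lies in block $\infty$. Splitting off one block at a time, we find that $\tilde g$ is smooth. By symmetry, $f'$ is smooth.

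Next we verify \eqref{eq:A} for the individual functions. For $\tilde g$ and $f'$ it follows from smoothness and (F1), after shrinking $B$. The real part of $\tilde g$ is even, smooth and zero at the origin, and ${\rm Re}\,g_n\le0$ for all $n\in M$. Hence, for small $x\in V$,
\[
1-|\ex^{g_m(x)}|^2\le-2\sum_{n\in M}{\rm Re}\,g_n(x)=2\,{\rm Re}\,(\tilde g(x)-g(x))\le C\|x\|^2+C(1-|\varphi(x)|^2).
\]
Take $x=P_V\tau_{-j}a$ and sum over large $|j|$. By (F1), \eqref{eq:sum} and Lemma~\ref{lem:dcov}, the shifts of $g_m$ satisfy \eqref{eq:A}. The same holds for $g_m'$.

We may therefore regroup the series in \eqref{eq:B}. With $h_m=g_m-g_m'\circ\tau_{-m}$, the pairs $(V,\tilde g)$, $(V',-f')$ and $(W_m,h_m)$, $m\in M$, form a balanced system. The only other members of this system that meet $W_m$ non-trivially are $V$ and $\tau_mV'$, and their functions are smooth. By Lemma~\ref{lem:smooth} with $N=0$, $h_m$ is smooth. Since $f=\tilde g+\sum_mh_m$, the lemma follows.
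\end{proof}

\begin{lemma}\label{lem:B2}
We have $W_\infty=W_\infty'=\{0\}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $W_\infty$. Let $a\in V$ be orthogonal to all $W_m$, $m\in M$. Then $g(sa)=f(sa)$ for small $s$. We will show that $\partial_a^nf(0)=0$ for all large $n$. By Lemma~\ref{lem:marc}, $\la a,\xi\ra$ is then Gaussian, which forces $a=0$.

For $n\ge3$ consider the homogeneous polynomials $T(\theta)=\partial_\theta^nf(0)$ and $T'(\theta)=\partial_\theta^nf'(0)$. Apply \eqref{eq:B} to the system in Lemma~\ref{lem:B1}, take the $n$th difference at $0$ with step $h\theta$, divide by $h^n$ and let $h\to0$. By (F1) and dominated convergence,
\begin{equation}\label{eq:T}
\sum_jT(\tau_{-j}\theta)=\sum_jT'(\tau_{-j}\theta),\qquad\theta\in H_0 .
\end{equation}

\emph{A normalization.} Let $t_m$ be homogeneous polynomials of degree $n$ on $W_m$. We may subtract $\sum_mt_m\circ P_{W_m}$ from $T$ and $\sum_mt_m\circ P_{W_m}\circ\tau_m$ from $T'$ without changing \eqref{eq:T} or $T(a)$. The linear equations
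\[
t_m+\sum_{l\ne m}t_l\circ P_{W_l}=T\quad\text{on }W_m,\qquad m\in M,
\]
are solvable by a Neumann series for large $n$, because $\|P_{W_l}P_{W_m}\|<1$ for $l\ne m$. We may thus assume that $T$ vanishes on every $W_m$.

Write $\|T\|$ for the supremum of $|T|$ on the unit ball, and put $\mu=\max(\|T\|,\|T'\|)$. It suffices to prove $\mu=0$ for large $n$. We have
\begin{equation}\label{eq:bern}
|\partial_bT(y)|\le2n\,\|T\|\,\|P_Vy\|^{n-1}\|P_Vb\| ,
\end{equation}
and similarly for $T'$. Indeed, on the unit sphere of $V$ the radial derivative equals $nT$. Tangential derivatives are at most $n\|T\|$ by Bernstein's inequality for trigonometric polynomials, applied on great circles. Below, the constants do not depend on $n$.

\emph{A bound for $T$.} Let $K$ run through the spaces $\tau_jV$, $j\ne0$, and $\tau_jV'$, $j\in\Z$. By \eqref{eq:T}, $T(\theta)$ is a sum of terms indexed by $K$, each depending only on $P_K\theta$ and bounded by $\mu\|P_K\theta\|^n$. There are $\rho>0$ and $\lambda_0<1$ such that the following hold for $x$ in the unit ball of $V$.
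\begin{enumerate}
\item[(i)] If ${\rm dist}(x,W_m)\le\rho$ for some $m\in M$, then $\|P_Kx\|\le\lambda_0$ for all $K$ other than $\tau_mV'$.
\item[(ii)] If ${\rm dist}(x,W_m)\ge\rho$ for all $m\in M$, then $\|P_Kx\|\le\lambda_0$ for all $K$.
\end{enumerate}
For (i), use (F1) and the fact that $W_m$ meets these $K$ trivially, and choose $\rho$ small. For (ii), use (F1), compactness, and the fact that $\|P_Kx\|=1$ implies $x\in V\cap K$.

Put $\lambda=(1+\lambda_0)/2$, and take $E:V\to H_0$ from (F2) with $U=V$ and $\eta=\lambda-\lambda_0$. Then $\sum_K\|P_KE\|^2<\infty$. In case (ii), equation \eqref{eq:T} at $\theta=Ex$ gives $|T(x)|\le C\lambda^{n-2}\mu$.

In case (i), write $x=w+c$ with $w=P_{W_m}x$. The points $x_s=w+sc$, $0\le s\le1$, also fall under case (i). By (F3) choose $b\in H_0$, linear in $c$, with $P_Vb=c$ and $P_{\tau_mV'}b=0$. Differentiate \eqref{eq:T} at $Ex_s$ in the direction $b$. Termwise differentiation is justified by \eqref{eq:bern} and (F1). The term of $\tau_mV'$ drops out, and the Cauchy--Schwarz inequality gives
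\[
|\partial_cT(x_s)|\le2n\mu\sum_{K\ne\tau_mV'}\|P_KEx_s\|^{n-1}\|P_Kb\|\le Cn\lambda^{n-2}\mu .
\]
Since $T(w)=0$, integration over $s$ yields the same bound for $|T(x)|$. Thus $\|T\|\le Cn\lambda^{n-2}\mu$.

\emph{A bound for $T'$.} Among the spaces $\tau_jV$, $j\in\Z$, and $\tau_jV'$, $j\ne0$, only the $\tau_{-m}V$ with $m\in M$ meet $V'$ non-trivially. Apply (F2) to $V'$ with $U=V'+\sum_{m\in M}\tau_{-m}V$ and small $\eta$, and evaluate \eqref{eq:T} at the image of a unit vector. After increasing $\lambda<1$ if necessary, we obtain
\[
\|T'\|\le|M|\,\|T\|+C\lambda^{n-2}\mu .
\]
Together the two bounds give $\mu\le Cn\lambda^{n-2}\mu$. Hence $\mu=0$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
By Lemma~\ref{lem:B2}, $V=\bigoplus_mW_m$ and $V'=\bigoplus_m\tau_{-m}W_m$. In particular $r=r'$. Define the $V$-valued sequence
\[
\zeta_j=\sum_{m\in M}\tau_m\pi'_m\xi'_{j+m},\qquad j\in\Z .
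\]
We will show that $(\xi_j)$ and $(\zeta_j)$ have the same law after a constant is subtracted from $\xi$.

The function $f'$ vanishes on each block of $V'$. These blocks span $V'$, so $f'$ has no linear term at $0$. The linear term of $f$ is purely imaginary, since ${\rm Re}\,f$ is even. We remove it by subtracting a constant from $\xi$, which only changes the forms $\alpha_N$ in \eqref{eq:prod}. Thus $f(x)$ and $f'(x)$ are $O(\|x\|^2)$.

For $\theta\in H_0$ put $u_j=P_V\tau_{-j}\theta$ and $u_j'=P_{V'}\tau_{-j}\theta$. The sequences $u=(u_j)$ obtained in this way are dense in $\ell^2(\Z;V)$. Indeed, if $(\Psi z_j)_j$ is orthogonal to all of them, then $\sum_j\Psi_{t-j}z_j=0$ for all $t$. Hence $\widehat\Psi\widehat z=0$ a.e., and $z=0$ by full rank. The relations
\begin{equation}\label{eq:uu}
\la u_j',w\ra=\la u_{j-m},\tau_mw\ra,\qquad w\in W_m',\quad m\in M,
\end{equation}
define a bounded linear map $u\mapsto u'$ on all of $\ell^2(\Z;V)$. If $u_j$ and $u_j'$ are small, then
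\begin{equation}\label{eq:tel}
g(u_j)-g'(u_j')=f(u_j)-f'(u_j')+\sum_{m\in M}\big(g_m'(u'_{j+m})-g_m'(u_j')\big),
\end{equation}
and the last term telescopes when summed over $j$. By \eqref{eq:prod} and $X\eqd X'$, there are real linear forms $\beta_N$ on $H_0$ such that
\begin{equation}\label{eq:lim}
\prod_{|j|\le N}\varphi(u_j)-\ex^{i\beta_N(\theta)}\prod_{|j|\le N}\varphi'(u_j')\to0,\qquad N\to\infty .
\end{equation}

First apply \eqref{eq:lim} to $s\theta$ with small $s$. The moduli of the products are bounded away from zero by \eqref{eq:sum}, so \eqref{eq:tel} gives
\[
\ex^{is\beta_N(\theta)}\to\exp\Big(\sum_j\big(f(su_j)-f'(su_j')\big)\Big)=1+O(s^2).
\]
Convergence for all $s$ in an interval implies that $\beta_N(\theta)$ converges. The form of the limit then shows that $\beta_N(\theta)\to0$.

Now fix a finitely supported $v\in\ell^2(\Z;V)$, and let $v'$ be its image under \eqref{eq:uu}. Put $m_0=\max_{m\in M}|m|$, and choose $n$ such that $v_j=v_j'=0$ for $|j|>n-m_0$. Let $\theta\in H_0$ be such that $u$ is close to $v$. Divide \eqref{eq:lim} by $\prod_{n<|j|\le N}\varphi'(u_j')$, whose modulus stays bounded away from zero as $N\to\infty$. By \eqref{eq:tel} we obtain
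\[
\ex^{R(u)}\prod_{|j|\le n}\varphi(u_j)=\prod_{|j|\le n}\varphi'(u_j').
\]
Here $R(u)$ is the sum of $\sum_{|j|>n}(f(u_j)-f'(u_j'))$ and a fixed finite number of terms $\pm g_m'(u_j')$ with $|j|>n-m_0$. Hence $R(u)\to0$ as $u\to v$ in $\ell^2$, and we conclude that $\prod_j\varphi(v_j)=\prod_j\varphi'(v_j')$. By \eqref{eq:uu}, $\sum_j\la v_j',\xi_j'\ra=\sum_j\la v_j,\zeta_j\ra$. Therefore $(\xi_j)\eqd(\zeta_j)$, that is,
\begin{equation}\label{eq:final}
(\pi_m\xi_j)_{m\in M,\,j\in\Z}\eqd(\tau_m\pi_m'\xi'_{j+m})_{m\in M,\,j\in\Z}.
\end{equation}

For $j=0$, the entries on the right-hand side of \eqref{eq:final} belong to different times. Hence the vectors $\pi_m\xi$, $m\in M$, are independent. For the entries with $j=-m$, the same argument applied to the left-hand side shows that the vectors $\pi_m'\xi'$ are independent. Also $\tau_m\pi_m'\xi'\eqd\pi_m\xi$.

Finally write $M=\{m_1,\dots,m_p\}$. Choose $A_l$ such that the columns of $\Psi A_l$ form a basis of $W_{m_l}$, and define $A_l'$ by $\Psi'A_l'=\tau_{-m_l}\Psi A_l$. Restore the constant subtracted from $\xi$, and let $Y_l$ be the coordinate vector of $\pi_{m_l}\xi$ in this basis. Then \eqref{eq:blocks} holds for a suitable vector $b$.
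\end{proof}

\end{document}
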